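\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[A random Steiner point]{A random Steiner point and the degrees of
Steiner minimal trees in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel (2005) showed that the maximum degree $v(d)$ in a Steiner minimal
tree of a $d$-dimensional normed space is $O(2^d d^2\log d)$.
He bounded it by Bezdek's illumination parameter $B(d)$, which he then
estimated with the covering theorems of Rogers and of Rogers and Zong.
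We prove the stronger bound $v(d)\leq d\,2^d$ in a few lines, by inserting one
Steiner point at random.
The argument uses neither illumination nor coverings.
Its two lemmas also give short, self-contained proofs of Swanepoel's
intermediate results $v(d)\leq B(d)$ and $B(d)=O(2^d d^2\log d)$.
\end{abstract}

\maketitle

\section{Introduction}
Unless we say otherwise, $K$ is a convex body in $\R^d$ that is \emph{centred},
meaning that $K=-K$, and $\norm{\cdot}$ is the norm with unit ball $K$.
We write $o$ for the origin, $\partial K$ for the boundary of $K$, $\mu$ for
volume, and $t_+$ for $\max\{t,0\}$.
Logarithms are natural.

\subsection{Degrees in Steiner minimal trees}
Let $V\subset\R^d$ be finite.
Among all finite trees whose vertices are points of $\R^d$ and include $V$, one
of least total length in $\norm{\cdot}$ is called a \emph{$K$-Steiner minimal
tree}, or $K$-SMT.
Its vertices outside $V$ are its \emph{Steiner points}.
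Write $v(K)$ for the largest degree that a vertex of a $K$-SMT can have, and
$s(K)$ for the same quantity restricted to Steiner points.
Their maxima over all centred $K\subset\R^d$ are $v(d)$ and $s(d)$.

The cube shows that $v(d)\geq s(d)\geq 2^d$.
Morgan \cite{Morgan} conjectured that $s(d)\leq 2^d$, and Cieslik
\cite{Cieslik} that $v(d)\leq 2(2^d-1)$.
Cieslik bounded $v(K)$ by the translative kissing number of $K$, which leads to
$v(d)\leq 3^d-2$ for $d\geq2$.
The correct exponential rate was found by Swanepoel \cite{Sw05}, who proved that
\begin{equation}\label{eq:old}
v(K)<2^{d+1}e(d+1)\vartheta(K),
\end{equation}
where $\vartheta(K)\geq1$ is the translative covering density of $K$.
By Rogers' theorem \cite{Rogers} that $\vartheta(K)=O(d\log d)$, this gives
$v(d)=O(2^d d^2\log d)$.
We know of no later improvement.

Swanepoel's argument passes from trees to light sources, from light sources to
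coverings of $K$, and from those to coverings of space.
We omit all three steps.
A new Steiner point can never shorten a minimal tree, and averaging this fact
over the unit ball gives the following.

\begin{theorem}\label{thm:degree}
Every centred convex body $K\subset\R^d$ satisfies $v(K)\leq d\,2^d$.
\end{theorem}

\begin{corollary}
$2^d\leq s(d)\leq v(d)\leq d\,2^d$.
\end{corollary}

Theorem~\ref{thm:degree} is stronger than \eqref{eq:old} for every $K$, and it
removes a factor of order $d\log d$ from the estimate of $v(d)$.
It also improves on $3^d-2$ for all $d\geq3$.
In the table, the lower bounds for $d\leq6$ are from \cite{Sw07}.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$ & lower bound & $2(2^d-1)$ & $d\,2^d$ & $3^d-2$\\ \hline
$3$ & $10$ & $14$ & $24$ & $25$\\
$4$ & $20$ & $30$ & $64$ & $79$\\
$5$ & $35$ & $62$ & $160$ & $241$\\
$6$ & $70$ & $126$ & $384$ & $727$\\
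$7$ & $128$ & $254$ & $896$ & $2185$\\ \hline
\end{tabular}
\end{center}

\medskip
The modification of the tree in Lemma~\ref{lem:split} below is Swanepoel's
\cite{Sw05}.
He places the new point close to the old vertex, in the direction of a light
source, whereas we let it range over the whole unit ball.
Replacing a finite set of light sources by a uniform measure is the idea behind
the fractional illumination bounds of Nasz\'odi \cite{Naszodi} and of
Artstein-Avidan and Slomka \cite{AS}.
Comparing $K$ with homothets of itself about its own points, as in
Lemma~\ref{lem:cap}, goes back at least to Danzer and Gr\"unbaum \cite{DG}.

\subsection{Illumination and covering parameters}
We say that $p\notin K$ \emph{illuminates} $u\in\partial K$ if $u+t(u-p)$ is an
interior point of $K$ for some $t>0$.
Bezdek's \emph{illumination parameter} \cite{Bezdek} is
\[
B(K):=\inf\Bigl\{\sum_{p\in P}\norm{p}:
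\text{each $u\in\partial K$ is illuminated by some $p\in P$}\Bigr\},
\]
and $B(d)$ is its supremum over all centred $K\subset\R^d$.
The estimate for $v(d)$ in \cite{Sw05} is obtained from two results on this
parameter.
We no longer need them for that purpose, but each has its own interest, and each
follows quickly from one of our two lemmas.

\begin{theorem}[Swanepoel \cite{Sw05}]\label{thm:illum}
Every centred convex body $K$ satisfies $v(K)\leq B(K)$.
\end{theorem}

The original proof relies on a lemma established by similar triangles in a
planar section.
We observe that this lemma is the definition of illumination after a change of
variable.

\begin{theorem}\label{thm:B}
$B(d)\leq 2(d+1)\bigl\lceil e\,d\,2^d\log(4d+5)\bigr\rceil=O(2^d d^2\log d)$.
\end{theorem}

For $d\geq2$ this is less than $2^{d+1}e\,d(d+1)(\log d+2)$.
The bound in \cite{Sw05} has $\log\log d+5$ in place of the final $2$.
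Our proof needs no covering of space.
It is the standard combination of a net with a random choice, in the spirit of
Rogers \cite{Rogers}; see \cite{LT} for another use of random light sources.

For an arbitrary convex body $K$, Swanepoel also introduced the \emph{covering
parameter} $C(K)$.
This is the infimum of $\sum_i(1-\lambda_i)^{-1}$ over all coverings of $K$ by
sets $\lambda_iK+t_i$ with $0<\lambda_i<1$.
None of our three theorems depends on it.
So that every theorem of \cite{Sw05} is recovered here, we end by proving his
estimates for $C(K)$.
We claim no novelty for that proof, whose first part is the averaging argument
of Rogers and Zong \cite{RZ}.

\begin{proposition}[Swanepoel \cite{Sw05}]\label{prop:C}
Every convex body $K\subset\R^d$, centred or not, satisfies
$C(K)<e(d+1)\vartheta(K)\mu(K-K)/\mu(K)$.
If $K$ is centred, then $B(K)\leq2C(K)$.
\end{proposition}

A recent result of Gorodzha \cite[Proposition~3]{Gorodzha}, which also uses a
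net, implies that $C(K)=O(2^d d^2\log d)$ even when $K$ is not centred.

\section{Proofs}

\begin{lemma}\label{lem:split}
Let $o$ be a vertex of a $K$-SMT, and let $u_1,\dots,u_n$ be the unit vectors
in the directions of the edges at $o$.
Then
\[
\sum_{i=1}^n\bigl(1-\norm{u_i-x}\bigr)_+\leq\norm{x}
\qquad\text{for all }x\in\R^d.
\]
\end{lemma}

\begin{proof}
Dilate the tree so that the neighbours $v_i=\norm{v_i}u_i$ of $o$ have norm at
least $1$.
Join $x$ to $o$, at a cost of $\norm{x}$.
Whenever $\norm{u_i-x}<1$, replace the edge $ov_i$ by $xv_i$.
This saves at least $1-\norm{u_i-x}$, because
$\norm{v_i-x}\leq\norm{v_i}-1+\norm{u_i-x}$.
The new graph is connected and contains all the old vertices, so by minimality
the savings do not exceed the cost.
\end{proof}

\begin{lemma}\label{lem:cap}
If $x$ is uniformly distributed in $K$, then
$\Prob(\norm{u-x}\leq r)\geq(r/2)^d$ for all $u\in K$ and $0\leq r\leq1$.
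\end{lemma}

\begin{proof}
The homothet $u+\frac r2(K-u)$ lies in $K$, contains $u$, and has diameter $r$
and volume $(r/2)^d\mu(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Translate a vertex of degree $n$ to $o$, and take $x$ in Lemma~\ref{lem:split}
to be uniformly distributed in $K$.
Then $\E\norm{x}=\int_0^1(1-r^d)\,dr=d/(d+1)$, while by Lemma~\ref{lem:cap},
\[
\E\bigl(1-\norm{u_i-x}\bigr)_+=\int_0^1\Prob(\norm{u_i-x}\leq r)\,dr
\geq\frac{2^{-d}}{d+1}.
\]
Taking expectations in Lemma~\ref{lem:split} gives $n2^{-d}\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:illum}]
With $\epsi=t/(1+t)$ we have $u+t(u-p)=(u-\epsi p)/(1-\epsi)$.
So the definition says that $p$ illuminates $u\in\partial K$ exactly when
\begin{equation}\label{eq:illum}
\norm{u-\epsi p}<1-\epsi\quad\text{for some }\epsi\in(0,1).
\end{equation}
(This inequality already forces $\norm{p}>1$.)
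By convexity it then holds for all smaller $\epsi>0$.

Let $u_1,\dots,u_n$ be as in Lemma~\ref{lem:split}.
If $p$ illuminates $m$ of them, that lemma with $x=\epsi p$ and $\epsi$ small
gives $m\epsi\leq\epsi\norm{p}$.
Thus $p$ illuminates at most $\norm{p}$ of the $u_i$.
Summing over any set $P$ that illuminates all of $\partial K$, we get
$n\leq\sum_{p\in P}\norm{p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\delta=1/(2d+2)$ and $N=\lceil e\,d\,2^d\log(4d+5)\rceil$.
Let $W$ be a maximal subset of $\partial K$ with mutual distances at least
$\delta$.
The open balls of radius $\delta/2$ about its points are disjoint and lie in
$(1+\delta/2)K$, so $\abs{W}\leq(1+2/\delta)^d=(4d+5)^d$.

Choose $x_1,\dots,x_N$ independently and uniformly in $K$.
By Lemma~\ref{lem:cap}, each $x_j$ is within distance $1-2\delta=d/(d+1)$ of a
given $w\in W$ with probability at least $2^{-d}(1+1/d)^{-d}>1/(e2^d)$.
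The probability that some $w\in W$ has no $x_j$ within this distance is
therefore less than
\[
(4d+5)^d\exp\bigl(-N/(e2^d)\bigr)\leq1.
\]
Fix a choice for which there is no such $w$.
Every $u\in\partial K$ is at distance less than $\delta$ from $W$, so
$\norm{u-x_j}<1-\delta$ for some $j$.
By \eqref{eq:illum}, the point $x_j/\delta$ illuminates $u$.
These points have norm at most $1/\delta$, whence $B(K)\leq N/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Assume that $o\in K$, and put $\lambda=d/(d+1)$ and $Q_R=[-R,R]^d$.
Take any covering $\{\lambda K+x:x\in X\}$ of $\R^d$, with density
\[
\theta=\liminf_{R\to\infty}\mu(\lambda K)\abs{X\cap Q_R}/\mu(Q_R).
\]
For each $t$, the body $K+t$ is covered by the members that meet it, and these
have $x\in t+K-K$.
If $K-K\subseteq Q_c$, the average number of such $x$ over $t\in Q_R$ is at most
$\abs{X\cap Q_{R+c}}\,\mu(K-K)/\mu(Q_R)$.
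Each member contributes $(1-\lambda)^{-1}=d+1$, so letting $R\to\infty$ gives
\[
C(K)\leq(d+1)\Bigl(1+\frac1d\Bigr)^d\,\frac{\mu(K-K)}{\mu(K)}\,\theta.
\]
The first assertion follows, since the infimum of $\theta$ is $\vartheta(K)$ and
$(1+1/d)^d<e$.

Now let $K$ be centred and covered by finitely many sets $\lambda_iK+t_i$ with
$0<\lambda_i<1$.
If $u\in\partial K$ lies in $\lambda_iK+t_i$, then $\norm{t_i}<2$, and by
\eqref{eq:illum} the point $t_i/\epsi_i$ illuminates $u$ whenever
$0<\epsi_i<1-\lambda_i$.
Letting each $\epsi_i$ tend to $1-\lambda_i$ gives
$B(K)\leq2\sum_i(1-\lambda_i)^{-1}$.
\end{proof}

\end{document}
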